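\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\an}{\textnormal{\texttt{an}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\clamp}{clamp}
\DeclarePairedDelimiter\ceil{\lceil}{\rceil}
\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

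\begin{document}

\title[A short proof of the homogenized variational principle]
{A short proof of the homogenized variational principle for discrete random maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider graph homomorphisms from subsets of $\Z^m$ to $\Z$, weighted by a bounded, stationary and ergodic random potential on the heights. Krieger, Menz and Tassy showed that this model satisfies a profile theorem and a variational principle with a deterministic entropy functional. We give a short, self-contained proof of both results. The surface tension is constructed by averaging over vertical shifts, which requires only the mean ergodic theorem in one variable. A Vitali covering then reduces an arbitrary Lipschitz profile to finitely many cubes. No subadditive ergodic theorem, piecewise affine approximation, or regularity of the surface tension is needed.
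\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Random surfaces with prescribed boundary values often have a deterministic shape on large scales. The usual explanation is a variational principle, which expresses the free energy as the minimum of an integral functional. Such principles are known for domino tilings~\cite{CKP01}, for gradient models with convex interactions~\cite{She05}, for homomorphisms into trees~\cite{MT16} and into $\Z$~\cite{KMT19}, and for general Lipschitz gradient models~\cite{LT20}. All these models are invariant under vertical shifts.

Krieger, Menz and Tassy~\cite{KMT17} studied a model that has this symmetry only in law. Each edge of $\Z$ carries a random weight, and a homomorphism into $\Z$ collects that weight every time it maps an edge onto it. (See~\cite{Kri21} for concentration in the same model.) Their first main result, the profile theorem, says that with high probability
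\[
 \Ent_{R_n}\bigl(\{\text{surfaces close to } h\},\omega\bigr)
 \approx \frac1{\abs R}\int_R \ent_\an(\nabla h(x))\,dx .
\]
The left-hand side is a normalized free energy in the potential $\omega$, and the surface tension $\ent_\an$ is not random. Their second main result, the variational principle, says that the free energy with given boundary values is approximately the infimum of the right-hand side over all profiles $h$ with those boundary values.

The proof in~\cite{KMT17} is the only one we know of. It adapts the multiparameter ergodic theorem of~\cite{AK81} to almost superadditive processes, treats slope zero separately, and develops two delicate combinatorial comparisons of Hamiltonians. It then passes to general profiles using continuity of the surface tension, a simplicial Rademacher theorem from~\cite{KMT19}, and three approximation lemmas. In this article we replace all of these steps by three short arguments.

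The first is an average over vertical shifts. At a slope $s$ with $\abs s_\infty<1$, raising the boundary values of a cube of radius $N$ by $O(\sqrt N)$ has a negligible effect on the entropy. After averaging over such shifts, each small block of the cube sees an ergodic average of the potential, also when $s=0$. This gives the existence of the surface tension (Lemma~\ref{l_exist}).

The second concerns the extremal slopes $\abs s_\infty=1$. Along a row of parallel edges, the heights form a walk that has barely enough steps to get from its starting point to its end point. It therefore collects almost every weight in between exactly once, which determines the energy (Lemma~\ref{l_frozen}).

The third is a covering argument. We cover most of the domain by finitely many cubes on which the profile is nearly affine, and we condition on the heights outside these cubes. Every such conditioning has nearly the same entropy (Lemma~\ref{l_cover}), and both halves of the profile theorem follow. Neither the profile nor the domain is modified, and no estimate has to be uniform in the slope.

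Several ideas are borrowed. The comparison of nested cubes and the count of downward steps are those of \cite[Lemmas~3.3 and~3.4]{KMT17}. That a bounded vertical shift is negligible at slope zero is an observation of Biskup, used in \cite[Lemma~3.15]{KMT17}. Deducing $L^1$ convergence from a one-sided bound is a standard step in subadditive ergodic theory (see~\cite{Kre85}). The covering argument is a discrete form of the blow-up and covering methods of the calculus of variations~\cite{FM92,BFM98}; related arguments appear in statistical mechanics in~\cite{Cer06,KL14}. The variational principle is deduced from the profile theorem by compactness, as in~\cite{CKP01,KMT19,KMT17}. No result of these works is used without proof.

The article is organized as follows.
\begin{itemize}
\item Section~\ref{s_setting} introduces the model and states the two theorems.
\item Section~\ref{s_local} constructs the local surface tension.
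\item Section~\ref{s_profile} proves the profile theorem.
\item Section~\ref{s_varprin} proves the variational principle.
\item Section~\ref{s_open} lists questions that we do not address.
\end{itemize}

\section*{Notation and conventions}

\begin{itemize}
\item $\abs A$ is the cardinality or the Lebesgue measure of $A$, and $\norm f_A:=\sup_A\abs f$.
\item \emph{Lipschitz} always means $1$-Lipschitz for the $\ell^1$ norm.
\item A set $\Lambda\subset\Z^m$ is viewed as an induced nearest-neighbor graph. Its boundary $\partial\Lambda$ consists of the points of $\Lambda$ with a neighbor outside $\Lambda$.
\item $S_N:=\{-N,\dots,N\}^m$ for $N\ge1$. A \emph{lattice cube} of radius $N$ is a translate of $S_N$ by a vector in $\Z^m$.
\item For a function $h$ on a subset of $\R^m$ we put $h^{(n)}(z):=n\,h(z/n)$.
\item $c$ is a constant that may change from line to line. It depends only on $m$ and on the bound $C$ in~\eqref{e_C}.
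\item \emph{With high probability} (w.h.p.) means with probability tending to $1$ as $n\to\infty$ or $N\to\infty$.
\end{itemize}

\section{Setting and main results}\label{s_setting}

\subsection{Basic definitions}

We fix a dimension $m\ge1$ and domains as follows.

\begin{assumption}[Domains]\label{a_domain}
The set $R\subset\R^m$ is nonempty, compact, connected and equal to the closure of its interior, and $\abs{\partial R}=0$. The sets $R_n\subset\Z^m$ satisfy $\frac1nR_n\subset R$ and converge to $R$ in the following sense.
\begin{enumerate}[\upshape(a)]
\item If $D$ is a compact subset of the interior of $R$, then $nD\cap\Z^m\subset R_n$ for all large $n$.
\item $R_n$ is connected or, more generally, has $o(n^m/\log n)$ components.
\end{enumerate}
\end{assumption}

It follows that $\frac1nR_n\to R$ in the Hausdorff metric, that $\abs{R_n}/n^m\to\abs R$, and that all points of $\frac1n\partial R_n$ are within distance $o(1)$ of $\partial R$. Conditions (a) and (b) are discussed in Remark~\ref{r_domain}.

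\begin{definition}[Height functions]
A \emph{height function} on $\Lambda\subset\Z^m$ is a map $g:\Lambda\to\Z$ that changes by exactly $1$ along each edge and satisfies $g(z)\equiv z_1+\dots+z_m \pmod 2$. The set of height functions is $M(\Lambda)$. An \emph{asymptotic height function} is a Lipschitz map $h:R\to\R$, and the set of these is $M(R)$. For $\delta>0$, a function $f$ defined at least on $\partial\Lambda$ (or $\partial R_n$), and a Lipschitz function $h_{\partial R}$ on $\partial R$, let
\begin{align*}
 M(\Lambda,f)&:=\{g\in M(\Lambda): g=f\text{ on }\partial\Lambda\},\\
 M(R_n,f,\delta)&:=\{g\in M(R_n):\norm{g-f}_{\partial R_n}<\delta n\},\\
 B(R_n,h,\delta)&:=\{g\in M(R_n):\norm{g-h^{(n)}}_{R_n}<\delta n\},\\
 M(R,h_{\partial R})&:=\{h\in M(R):h=h_{\partial R}\text{ on }\partial R\}.
\end{align*}
\end{definition}

\begin{definition}[Convergence of boundary data]
Boundary height functions $h_{\partial R_n}\in M(\partial R_n)$ \emph{converge} to $h_{\partial R}$ if $\frac1nh_{\partial R_n}(z)$ is uniformly close to the values of $h_{\partial R}$ near $z/n$; that is, if
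\begin{equation}\label{e_bdy}
 \norm{h_{\partial R_n}-h^{(n)}}_{\partial R_n}=o(n)
\end{equation}
for one, and hence for every, $h\in M(R,h_{\partial R})$.
\end{definition}

\begin{definition}[Rounding]
For a Lipschitz function $\phi:\Lambda\to\R$, let $[\phi](z)$ be the integer in $(\phi(z)-1,\phi(z)+1]$ with the parity of $z_1+\dots+z_m$. For $s\in[-1,1]^m$, the \emph{linear height function} $h^s$ is the rounding of $z\mapsto s\cdot z$.
\end{definition}

Along an edge, $[\phi]$ changes by an odd integer of absolute value less than $3$. So $[\phi]$ is a height function, and it is within $1$ of $\phi$.

\subsection{Defining the entropy}

We write $\omega_j$ for the weight of the edge $\{j,j+1\}$ of $\Z$, and $(\tau_b\omega)_j:=\omega_{j+b}$.

\begin{assumption}[Random potential]
The law of $\omega=(\omega_j)_{j\in\Z}$ is invariant under $\tau_1$ and ergodic under $\tau_2$. Moreover $\E\,\omega_0=0$, and $C_\omega:=1\vee\sup_j\abs{\omega_j}$ is integrable.
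\end{assumption}

Since $C_\omega$ is shift invariant, it is almost surely equal to a constant $C$. Discarding a null set, we assume throughout that
\begin{equation}\label{e_C}
 \abs{\omega_j}\le C\qquad\text{for all }j\in\Z .
\end{equation}

\begin{definition}[Microscopic entropy]
Let $\Lambda$ be finite. For $g\in M(\Lambda)$ and a finite nonempty set $A\subset M(\Lambda)$, put
\[
 H_\Lambda(g,\omega):=\sum_{\{y,z\}\text{ edge of }\Lambda}\omega_{g(y)\wedge g(z)},
 \qquad
 \Ent_\Lambda(A,\omega):=-\frac1{\abs\Lambda}\log\sum_{g\in A}e^{H_\Lambda(g,\omega)} .
\]
For a lattice cube $Q$ and a height function $g$ defined at least on $Q$, we abbreviate
\[
 F_Q(g,\omega):=\Ent_Q\bigl(M(Q,g),\omega\bigr).
\]
\end{definition}

Note that $\Ent_\Lambda(A,\omega)$ decreases as $A$ grows. We often omit $\omega$.

\begin{definition}[Surface tension and macroscopic entropy]
For $s\in[-1,1]^m$ and $h\in M(R)$, put $\ent_N(s,\omega):=F_{S_N}(h^s,\omega)$ and
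\[
 \ent_\an(s):=\lim_{N\to\infty}\E\,\ent_N(s,\omega),
 \qquad
 \Ent_{R,\an}(h):=\frac1{\abs R}\int_R\ent_\an(\nabla h(x))\,dx .
\]
\end{definition}

Lemma~\ref{l_exist} shows that the limit exists and is a bounded Borel function of $s$. In~\cite{KMT17}, $\ent_\an$ is introduced as the mean of the almost-sure limit of $\ent_N$. This is the same function, by bounded convergence \cite[Remark~2.20]{KMT17}. The factor $1/\abs R$ is the normalization used in the proofs in \cite[Section~4]{KMT17}.

We now state the main results.

\begin{theorem}[Profile theorem]\label{th_profile}
For every $h\in M(R)$ there is a bounded function $\theta_h\ge0$, with $\theta_h(\delta)\to0$ as $\delta\to0$, such that for all $\delta,\eta>0$,
\[
 \lim_{n\to\infty}\P\Bigl(\abs[\big]{\Ent_{R_n}\bigl(B(R_n,h,\delta),\omega\bigr)-\Ent_{R,\an}(h)}\ge\eta+\theta_h(\delta)\Bigr)=0 .
\]
\end{theorem}

\begin{theorem}[Variational principle]\label{th_varprin}
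Let $h_{\partial R_n}$ converge to $h_{\partial R}$, and let $E_*$ be the infimum of $\Ent_{R,\an}$ over $M(R,h_{\partial R})$.
\begin{enumerate}[\upshape(i)]
\item For every $\eta>0$ and all sufficiently small $\delta>0$,
\[
 \lim_{n\to\infty}\P\Bigl(\abs[\big]{\Ent_{R_n}\bigl(M(R_n,h_{\partial R_n},\delta),\omega\bigr)-E_*}\ge\eta\Bigr)=0 .
\]
\item If $M(R_n,h_{\partial R_n})$ is nonempty for all large $n$, then
\[
 \Ent_{R_n}\bigl(M(R_n,h_{\partial R_n}),\omega\bigr)\to E_*\quad\text{in probability.}
\]
\end{enumerate}
\end{theorem}

Since $C_\omega\ge1$, Theorem~\ref{th_profile} gives \cite[Theorem~2.22]{KMT17}, with the $n$-dependent error term there equal to zero. The text and the proof of \cite[Theorem~2.23]{KMT17} concern (i), while its displayed formula concerns (ii). We prove both.

\begin{remark}[On Assumption~\ref{a_domain}]\label{r_domain}
Assumption~2.1 of~\cite{KMT17} mentions only Hausdorff convergence of the domains. However, the proof given there uses both (a) and the connectedness of $R_n$, through Lemma~4.7 of that paper, and the profile theorem is false without such conditions. To see this, take $\omega=0$ and $h(x)=x_1$, so that $\Ent_{R,\an}(h)=0$.

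For (a), let $R=[0,1]^2$ and let $R_n$ be the comb formed by the bottom row and the even columns of $\{0,\dots,n\}^2$. It is connected and converges to $R$ in the Hausdorff metric. Its teeth carry independent simple random walks, so $\Ent_{R_n}(B(R_n,h,\delta))\to-\log2$ for every $\delta>0$.

For (b), suppose that $R_n$ has $\kappa_n$ components. Shifting $[h^{(n)}]$ vertically on each component separately gives $\abs{B(R_n,h,\delta)}\ge(\delta n/4)^{\kappa_n}$ for large $n$. So the theorem forces $\kappa_n=o(n^m/\log n)$.
\end{remark}

\section{The quenched and annealed local surface tension}\label{s_local}

The goal of this section is Theorem~\ref{th_local}, which computes the entropy of a large cube with nearly linear boundary values. For $K>0$ we write
\[
 \A_N(s,K):=\{g\in M(S_N):\abs{g(z)-s\cdot z}\le K\text{ for all }z\in\partial S_N\}.
\]
This finite set contains (the restriction of) $h^s$ when $K\ge1$. The only fact from ergodic theory that we use is the mean ergodic theorem: if $\tau$ is measure preserving and ergodic and $\xi$ is bounded, then $\frac1T\sum_{t=0}^{T-1}\xi\circ\tau^t\to\E\,\xi$ in $L^1$. It applies to $\tau_2$, and hence also to $\tau_1$.

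\subsection{Kirszbraun theorem and decoupling}

We start with three elementary facts.

\emph{Extension}~\cite{McS34}. A Lipschitz function $f$ on a nonempty set $D\subset\R^m$ has the Lipschitz extension $x\mapsto\inf_{y\in D}(f(y)+\abs{x-y}_1)$. If $D\subset\Z^m$ is finite and $f$ is a Lipschitz height function, then this extension has the correct parity on $\Z^m$, so it is a height function there. This is the discrete Kirszbraun theorem. Height functions on lattice cubes are automatically Lipschitz.

\emph{Counting.} On a connected set $\Lambda$, at most $2^{\abs\Lambda-1}$ height functions take a given value at a given vertex, since they are determined by their increments on a spanning tree. Moreover, a finite set $\Lambda$ has at most $m\abs\Lambda$ edges. In particular,
\begin{equation}\label{e_bound}
 \abs{F_Q(g,\omega)}\le\log2+mC .
\end{equation}

\emph{Translation.} If $u\in2\Z^m$, $b\in2\Z$ and $g\in M(u+S_N)$, then
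\begin{equation}\label{e_shift}
 F_{u+S_N}(g,\omega)=F_{S_N}\bigl(g(u+\cdot)-b,\tau_b\omega\bigr).
\end{equation}

Now let $Q_1,\dots,Q_k$, $k\ge1$, be disjoint lattice cubes in a finite set $\Lambda$. Their \emph{frame} is $\Gamma:=\Lambda\setminus\bigcup_i(Q_i\setminus\partial Q_i)$. The \emph{class} of $g\in M(\Lambda)$ is
\[
 \langle g\rangle:=\{f\in M(\Lambda):f=g\text{ on }\Gamma\}.
\]

\begin{lemma}[Decoupling]\label{l_decouple}
Let $w_i:=\abs{Q_i}/\sum_j\abs{Q_j}$. For every $g\in M(\Lambda)$ we have $\langle g\rangle\subset M(\Lambda,g)$ and
\[
 \abs[\Big]{\Ent_\Lambda(\langle g\rangle)-\sum_iw_iF_{Q_i}(g)}\le c\,\frac{\abs\Gamma}{\abs\Lambda}.
\]
\end{lemma}

\begin{proof}
A vertex of $\Lambda\setminus\Gamma$ has all its $2m$ neighbors in its own cube. Hence $\partial\Lambda\subset\Gamma$, and an edge of $\Lambda$ that lies in no single cube has both endpoints in $\Gamma$. Restriction to the cubes is therefore a bijection from $\langle g\rangle$ to $\prod_iM(Q_i,g)$, and $\abs{H_\Lambda-\sum_iH_{Q_i}}\le mC\abs\Gamma$. Summing over $\langle g\rangle$ gives
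\[
 \abs[\Big]{\,\abs\Lambda\Ent_\Lambda(\langle g\rangle)-\sum_i\abs{Q_i}F_{Q_i}(g)}\le mC\abs\Gamma .
\]
The claim follows from~\eqref{e_bound} and $0\le\abs\Lambda-\sum_i\abs{Q_i}\le\abs\Gamma$.
\end{proof}

\subsection{Robustness of the quenched entropy}

\begin{lemma}[Interior slopes]\label{l_compare}
Suppose that $\alpha:=1-\abs s_\infty>0$. Let $K\ge1$ and $N'\ge N+2K/\alpha$. For all $f\in\A_{N'}(s,K)$ and $g\in\A_N(s,K)$,
\[
 F_{S_{N'}}(f)\le F_{S_N}(g)+c\,\frac{N'-N}{N'} .
\]
\end{lemma}

\begin{proof}
If $y\in\partial S_N$ and $z\in\partial S_{N'}$, then $\abs{y-z}_1\ge2K/\alpha$, and so
\[
 \abs{g(y)-f(z)}\le2K+(1-\alpha)\abs{y-z}_1\le\abs{y-z}_1 .
\]
By the Kirszbraun theorem, some $\tilde g\in M(S_{N'},f)$ equals $g$ on $\partial S_N$. Apply Lemma~\ref{l_decouple} to $\tilde g$, with $\Lambda=S_{N'}$ and the single cube $S_N$.
\end{proof}

\begin{lemma}[Extremal slopes]\label{l_frozen}
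Let $\abs s_\infty=1$ and $0<\eps<\frac12$. There are random variables $Y_N\ge0$ with $\E Y_N\to0$ such that
\[
 \abs{F_{S_N}(g)}\le c\,\eps\log(1/\eps)+Y_N\qquad\text{for all }g\in\A_N(s,\eps N).
\]
\end{lemma}

\begin{proof}
Choose a signed coordinate vector $v$ with $s\cdot v=1$. The cube $S_N$ splits into $(2N+1)^{m-1}$ lines, each running from a boundary point $y$ to the boundary point $y'=y+2Nv$. Let $g\in\A_N(s,\eps N)$ and $f\in M(S_N,g)$.

We first count the possible functions $f$. Since $f(y')-f(y)\ge2N-2\eps N$, the number $d$ of downward steps of $f$ on the line is at most $\eps N$, and it is determined by $g$. There are at most $\binom{2N}d\le\eps^{-\eps N}(1+\eps)^{2N}$ ways to place these steps. Multiplying over the lines gives
\begin{equation}\label{e_count}
 0\le\log\abs{M(S_N,g)}\le c\,\eps\log(1/\eps)\,\abs{S_N}.
\end{equation}

Next we estimate the energy of $f$. Group the edges of $S_N$ into \emph{rows}, two edges being in the same row if they differ by a translation in direction $v$. There are at most $m(2N+1)^{m-1}$ rows, each with at most $2N+1$ edges. For each row, fix a line such that the first edge of the row contains $y$ and the last one contains $y'$. Call the smaller value of $f$ on an edge its \emph{level}. Along the row, the level changes by at most $1$ per step. It starts at or below $f(y)$ and ends at or above $f(y')-1$. It therefore takes every value in
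\[
 I:=\Z\cap[\,s\cdot y+\eps N,\ s\cdot y+2N-\eps N-1\,].
\]
Since $\abs I\ge2N-2\eps N-2$, the contribution of the row to $H_{S_N}(f)$ differs from $\sum_{j\in I}\omega_j$ by at most $C(2\eps N+3)$. Consequently
\[
 \frac{\abs{H_{S_N}(f)}}{\abs{S_N}}\le mC\eps+Y_N,
 \qquad
 Y_N:=\frac1{\abs{S_N}}\sum_{\text{rows}}\Bigl(3C+\abs[\Big]{\sum_{j\in I}\omega_j}\Bigr).
\]
The intervals $I$ do not depend on $f$ or $g$. By stationarity, the mean ergodic theorem and $\E\,\omega_0=0$, we have $\E\abs{\sum_{j\in I}\omega_j}=o(N)$ uniformly over the rows. So $\E Y_N\to0$, and the lemma follows from~\eqref{e_count}.
\end{proof}

\subsection{Existence and equivalence of quenched and annealed surface tension}

\begin{lemma}\label{l_exist}
For every $s\in[-1,1]^m$, the random variables $\ent_N(s,\cdot)$ converge in $L^1$ to a constant $\ent_\an(s)$. The function $\ent_\an$ is Borel, and $\abs{\ent_\an}\le c$.
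\end{lemma}

\begin{proof}
If $\abs s_\infty=1$, then Lemma~\ref{l_frozen} with $\eps\to0$ gives convergence to $0$. So let $\alpha:=1-\abs s_\infty>0$, and put $a_N:=\E\,\ent_N(s,\omega)$.

Fix $\ell\ge1$ and let $L:=\ell+\ceil{4/\alpha}$. For large $N$, put
\[
 T:=\floor{\sqrt N},\qquad N_0:=N-\ceil{4T/\alpha},
\]
and let $U$ be the set of $u\in(2L+2)\Z^m$ with $u+S_L\subset S_{N_0}$. These cubes are disjoint, and their frame occupies a fraction at most $c/L+o(1)$ of $S_{N_0}$. We claim that for $t=0,\dots,T-1$,
\begin{align*}
 \ent_N(s,\omega)
 &\le F_{S_{N_0}}(h^s+2t,\omega)+o(1)\\
 &\le\frac1{\abs U}\sum_{u\in U}F_{u+S_L}(h^s+2t,\omega)+\frac cL+o(1)\\
 &\le\frac1{\abs U}\sum_{u\in U}\ent_\ell\bigl(s,\tau_{h^s(u)+2t}\,\omega\bigr)+\frac c{\alpha\ell}+o(1),
\end{align*}
where $o(1)\to0$ as $N\to\infty$, uniformly in $t$ and $\omega$. The first inequality is Lemma~\ref{l_compare} with $K=2T$, and the second is Lemma~\ref{l_decouple}. For the third, apply~\eqref{e_shift} with the even integer $b=h^s(u)+2t$. The resulting function $h^s(u+\cdot)-h^s(u)$ lies in $\A_L(s,2)$, so Lemma~\ref{l_compare} applies with $K=2$.

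Now average over $t$. By stationarity, for every $u$,
\[
 \E\abs[\bigg]{\frac1T\sum_{t=0}^{T-1}\ent_\ell\bigl(s,\tau_{h^s(u)+2t}\,\omega\bigr)-a_\ell}
 =\E\abs[\bigg]{\frac1T\sum_{t=0}^{T-1}\ent_\ell(s,\tau_{2t}\omega)-a_\ell},
\]
and this tends to $0$ by the mean ergodic theorem for $\tau_2$. Hence
\[
 \lim_{N\to\infty}\E\Bigl(\ent_N(s,\omega)-a_\ell-\frac c{\alpha\ell}\Bigr)^+=0\qquad\text{for every }\ell.
\]
Let $a:=\liminf_\ell a_\ell$. Sending $\ell\to\infty$ along a sequence with $a_\ell\to a$, we obtain $\E(\ent_N(s,\omega)-a)^+\to0$. Finally,
\[
 \E\abs{\ent_N(s,\omega)-a}=2\,\E\bigl(\ent_N(s,\omega)-a\bigr)^+-(a_N-a),
\]
and the right-hand side has limit superior $0$. This proves convergence.

The bound on $\ent_\an$ comes from~\eqref{e_bound}. The mean $\E\,\ent_N(s,\omega)$ depends on $s$ only through the finitely many values of $h^s$ on $\partial S_N$, which are Borel functions of $s$. So the limit is Borel.
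\end{proof}

\begin{theorem}[Entropy of a cube]\label{th_local}
For every $s\in[-1,1]^m$ and $\eta>0$ there is $\eps=\eps(s,\eta)>0$ such that, w.h.p.,
\[
 \abs{F_{S_N}(g,\omega)-\ent_\an(s)}\le\eta\qquad\text{for all }g\in\A_N(s,\eps N).
\]
\end{theorem}

\begin{proof}
If $\abs s_\infty=1$, this follows from Lemma~\ref{l_frozen}, because $\ent_\an(s)=0$. Otherwise let $\alpha:=1-\abs s_\infty$, $\eps<\alpha/8$, $N\ge1/\eps$, and $N^\pm:=N\pm\ceil{2\eps N/\alpha}$. Two applications of Lemma~\ref{l_compare} with $K=\eps N$ give
\[
 \ent_{N^+}(s,\omega)-c\eps/\alpha\le F_{S_N}(g,\omega)\le\ent_{N^-}(s,\omega)+c\eps/\alpha
\]
for all $g\in\A_N(s,\eps N)$. Choose $\eps$ with $c\eps/\alpha<\eta$ and use Lemma~\ref{l_exist}.
\end{proof}

\section{Profile theorem}\label{s_profile}

We use three classical theorems (see \cite[Sections~2.8, 2.9 and~3.1]{Fed69}). By Rademacher's theorem, a Lipschitz function is differentiable almost everywhere. By Lebesgue's theorem, for almost every $x$ the averages of a bounded measurable function over cubes centered at $x$ converge to its value at $x$ as the cubes shrink. By Vitali's theorem, if a family of closed cubes contains arbitrarily small cubes centered at almost every point of a bounded measurable set, then finitely many disjoint members of the family cover that set up to arbitrarily small measure.

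\begin{lemma}[All classes have nearly the same entropy]\label{l_cover}
Let $h\in M(R)$, $\eta\in(0,1)$ and $\rho>0$. There are $\delta_0>0$, $k\ge1$ and, for all large $n$, disjoint lattice cubes $Q_{1,n},\dots,Q_{k,n}\subset R_n$ of radius at most $\rho n$ with the following properties. Their frame $\Gamma_n$ in $R_n$ satisfies $\abs{\Gamma_n}\le\eta\abs{R_n}$, and w.h.p.
\begin{equation}\label{e_class}
 \abs[\big]{\Ent_{R_n}(\langle g\rangle,\omega)-\Ent_{R,\an}(h)}\le c\eta
 \qquad\text{for all }g\in B(R_n,h,\delta_0).
\end{equation}
\end{lemma}

\begin{proof}
For almost every $x\in R$, the gradient $s=\nabla h(x)\in[-1,1]^m$ exists, and every sufficiently small cube $Q=x+[-r,r]^m$ lies in the interior of $R$, has $r\le\rho$, and satisfies
\begin{gather}
 \abs{h(y)-h(x)-s\cdot(y-x)}\le\tfrac14\eps(s,\eta)\,r\qquad\text{for all }y\in Q,\label{e_rade}\\
 \abs[\Big]{\frac1{\abs Q}\int_Q\ent_\an(\nabla h)-\ent_\an(s)}\le\eta.\label{e_leb}
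\end{gather}
Here $\eps(s,\eta)$ is given by Theorem~\ref{th_local}. By Vitali's theorem, finitely many disjoint such cubes $Q_1,\dots,Q_k$ cover all of $R$ except a set of measure less than $\eta\abs R$. Denote their parameters by $x_i,r_i,s_i,\eps_i$, and put $w_i:=\abs{Q_i}/\sum_j\abs{Q_j}$. By~\eqref{e_leb} and the boundedness of $\ent_\an$,
\begin{equation}\label{e_riemann}
 \abs[\Big]{\sum_iw_i\ent_\an(s_i)-\Ent_{R,\an}(h)}\le c\eta .
\end{equation}

Let $\delta_0:=\frac14\min_i\eps_ir_i$. For given $i$ and $n$, put $N:=\floor{nr_i}-1$, and choose $u\in2\Z^m$ and $b\in2\Z$ with $\abs{u-nx_i}_\infty\le1$ and $\abs{b-nh(x_i)}\le1$. Define $Q_{i,n}:=u+S_N$, which is a subset of $nQ_i$. These lattice cubes are disjoint, and by Assumption~\ref{a_domain}(a) they lie in $R_n$ for large $n$. As $n\to\infty$,
\[
 \frac{\abs{Q_{i,n}}}{\sum_j\abs{Q_{j,n}}}\to w_i,
 \qquad
 \frac{\abs{\Gamma_n}}{\abs{R_n}}\to1-\frac{\sum_j\abs{Q_j}}{\abs R}<\eta .
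\]

If $g\in B(R_n,h,\delta_0)$ and $z\in S_N$, then \eqref{e_rade} gives, for large $n$,
\[
 \abs{g(u+z)-b-s_i\cdot z}\le\delta_0n+\tfrac14\eps_ir_in+m+1\le\eps_iN .
\]
So $g(u+\cdot)-b\in\A_N(s_i,\eps_iN)$. The shift $b$ depends neither on $g$ nor on $\omega$, so $\tau_b\omega$ has the same law as $\omega$. By~\eqref{e_shift} and Theorem~\ref{th_local}, w.h.p.
\[
 \abs{F_{Q_{i,n}}(g,\omega)-\ent_\an(s_i)}\le\eta\qquad\text{for all }g\in B(R_n,h,\delta_0).
\]
Since $k$ does not depend on $n$, this holds w.h.p.\ for all $i$ at once. Lemma~\ref{l_decouple} and~\eqref{e_riemann} now give~\eqref{e_class}.
\end{proof}

A ball is covered by few classes, and it contains a whole class. This gives the two bounds that we need.

\begin{proposition}\label{p_bounds}
Let $h\in M(R)$ and $\eta>0$.
\begin{enumerate}[\upshape(i)]
\item There is $\delta_0>0$ such that, w.h.p.,
\[
 \Ent_{R_n}\bigl(B(R_n,h,\delta_0),\omega\bigr)\ge\Ent_{R,\an}(h)-\eta .
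\]
\item If $\delta>0$ and $g_n\in M(R_n)$ are deterministic with $\norm{g_n-h^{(n)}}_{R_n}=o(n)$, then, w.h.p.,
\[
 \Ent_{R_n}\bigl(B(R_n,h,\delta)\cap M(R_n,g_n),\omega\bigr)\le\Ent_{R,\an}(h)+\eta .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
It suffices to prove both bounds with $c\eta$ in place of $\eta$, for $\eta<1$.

(i) Apply Lemma~\ref{l_cover} with $\rho=1$. A component of $\Gamma_n$ either meets $\bigcup_i\partial Q_{i,n}$, which has $O(n^{m-1})$ points, or is a component of $R_n$. So $\Gamma_n$ has $\kappa_n=o(n^m/\log n)$ components, by Assumption~\ref{a_domain}(b). An element of $B(R_n,h,\delta_0)$ has at most $2\delta_0n+1$ possible values at any given vertex. Choosing one vertex in each component of $\Gamma_n$, we see that for large $n$ the ball meets at most
\[
 (2\delta_0n+1)^{\kappa_n}\,2^{\abs{\Gamma_n}}\le e^{\eta\abs{R_n}}
\]
classes. Sum the partition functions of these classes and use~\eqref{e_class}.

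(ii) Apply Lemma~\ref{l_cover} with $\rho=\delta/4$. For large $n$, the function $g_n$ lies in both $B(R_n,h,\delta_0)$ and $B(R_n,h,\delta/2)$. Every vertex of $Q_{i,n}$ is within distance $\rho n$ of $\partial Q_{i,n}$, so every $f\in\langle g_n\rangle$ satisfies $\abs{f-g_n}\le2\rho n=\delta n/2$. Hence $\langle g_n\rangle\subset B(R_n,h,\delta)\cap M(R_n,g_n)$, and \eqref{e_class} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_profile}]
Let $\theta_h(\delta)$ be the infimum of all $t>0$ such that, w.h.p.,
\[
 \abs[\big]{\Ent_{R_n}\bigl(B(R_n,h,\delta),\omega\bigr)-\Ent_{R,\an}(h)}\le t .
\]
For large $n$ the ball contains $[h^{(n)}]$, and by Assumption~\ref{a_domain}(b) it has at most $2^{\abs{R_n}}e^{o(n^m)}$ elements. So $\theta_h(\delta)\le c$. The limit in the theorem holds by the definition of $\theta_h$. Given $\eta>0$, Proposition~\ref{p_bounds} with $g_n=[h^{(n)}]$ and the monotonicity of $\Ent_{R_n}$ show that $\theta_h(\delta)\le\eta$ for all $\delta\le\delta_0$. Thus $\theta_h(\delta)\to0$ as $\delta\to0$.
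\end{proof}

\section{Variational principle}\label{s_varprin}

To adjust boundary values we use the following standard operation. For functions $f,g$ on $R_n$ and $K\ge0$, let
\[
 \clamp_K(f,g):=\bigl(f\vee(g-K)\bigr)\wedge(g+K).
\]
This function is within $K$ of $g$, and it equals $f$ wherever $\abs{f-g}\le K$. If $f$ and $g$ change by at most $1$ along each edge, then so does $\clamp_K(f,g)$. In particular, it is a height function if $f$ and $g$ are height functions and $K$ is an even integer.

\begin{proof}[Proof of Theorem~\ref{th_varprin}]
Fix $\eta>0$, and let $\phi$ be a Lipschitz extension of $h_{\partial R}$ to $\R^m$. The set $M(R,h_{\partial R})$ contains $\phi|_R$, and it is compact in the uniform norm by the Arzel\`a--Ascoli theorem. We show that both entropies in the theorem are w.h.p.\ within $2\eta$ of $E_*$, provided that $\delta$ is small.

\medskip\noindent\emph{Upper bound.}
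Choose $h\in M(R,h_{\partial R})$ with $\Ent_{R,\an}(h)\le E_*+\eta$. For every $\delta>0$, \eqref{e_bdy} gives $B(R_n,h,\delta/2)\subset M(R_n,h_{\partial R_n},\delta)$ for large $n$. So Proposition~\ref{p_bounds}(ii) with $g_n=[h^{(n)}]$ shows that the entropy in (i) is w.h.p.\ at most $E_*+2\eta$.

For (ii), pick $f_n\in M(R_n,h_{\partial R_n})$, and let $K_n$ be the least even integer with $K_n\ge\norm{f_n-[h^{(n)}]}_{\partial R_n}$. By~\eqref{e_bdy}, $K_n=o(n)$. The height function $g_n:=\clamp_{K_n}(f_n,[h^{(n)}])$ has boundary values $h_{\partial R_n}$ and is within $o(n)$ of $h^{(n)}$. Proposition~\ref{p_bounds}(ii) again gives the bound $E_*+2\eta$.

\medskip\noindent\emph{Lower bound.}
Proposition~\ref{p_bounds}(i) assigns a radius $\delta_0(h)$ to each $h\in M(R,h_{\partial R})$. By compactness, $M(R,h_{\partial R})$ is covered by finitely many open balls with centers $h_1,\dots,h_k\in M(R,h_{\partial R})$ and radii $\delta_i:=\delta_0(h_i)$. We claim that for all small $\delta$ and large $n$,
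\begin{equation}\label{e_union}
 M(R_n,h_{\partial R_n})\subset M(R_n,h_{\partial R_n},\delta)\subset\bigcup_{i=1}^kB(R_n,h_i,\delta_i).
\end{equation}
Given this, Proposition~\ref{p_bounds}(i) shows that both entropies are w.h.p.\ at least
\[
 \min_i\Ent_{R,\an}(h_i)-\eta-\frac{\log k}{\abs{R_n}}\ge E_*-2\eta ,
\]
which completes the proof.

Suppose that the claim fails. Then, along a subsequence, there are $g_n\in M(R_n)$ outside the union in~\eqref{e_union} with $K_n:=\norm{g_n-\phi^{(n)}}_{\partial R_n}=o(n)$. Define $f_n:\Z^m\to\R$ by
\[
 f_n:=\clamp_{K_n}(\phi^{(n)},g_n)\ \text{ on }R_n,\qquad f_n:=\phi^{(n)}\ \text{ outside }R_n .
\]
Since $f_n=\phi^{(n)}$ also on $\partial R_n$, the function $f_n$ changes by at most $1$ along every edge of $\Z^m$. So it is Lipschitz, and there is a Lipschitz function $\psi_n$ on $\R^m$ with $\psi_n(z/n)=f_n(z)/n$ for all $z\in\Z^m$. As $\psi_n=\phi$ on $\frac1n\Z^m\setminus R$, we have $\psi_n\to\phi$ pointwise on the open set $\R^m\setminus R$. By the Arzel\`a--Ascoli theorem, a further subsequence converges locally uniformly to a Lipschitz function $\psi$. This function equals $\phi$ outside $R$, and hence on $\partial R$. Therefore $\psi|_R\in M(R,h_{\partial R})$, and $\norm{\psi-h_i}_R<\delta_i$ for some $i$. But
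\[
 \norm{g_n-\psi^{(n)}}_{R_n}\le K_n+n\norm{\psi_n-\psi}_R=o(n),
\]
so $g_n\in B(R_n,h_i,\delta_i)$ for large $n$ in the subsequence. This is a contradiction.
\end{proof}

\section{Open problems}\label{s_open}

The following questions, raised in~\cite{KMT17}, are not addressed here.
\begin{itemize}
\item Do Theorems~\ref{th_profile} and~\ref{th_varprin} hold almost surely? The randomness enters Sections~\ref{s_profile} and~\ref{s_varprin} only through Theorem~\ref{th_local}. It would suffice to prove an almost-sure version of that theorem for the potentials $\tau_b\omega$, uniformly over even $b=O(N)$.
\item Is $\ent_\an$ strictly convex on $(-1,1)^m$? The proof above uses no convexity and gives no information about uniqueness of minimizers.
\item What happens for unbounded potentials? The bound~\eqref{e_C} is essential in Lemma~\ref{l_decouple}, where we neglect the energy of the frame.
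\end{itemize}

\end{document}
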